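\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\X}{\mathfrak X}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}

\title[The exact range of the Eynard--Mehta theorem]
{The exact range of the Eynard--Mehta theorem\\ and of its Pfaffian analog}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

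\begin{abstract}
We find all boundary weights for which a chain of determinants defines a
Pfaffian, or a determinantal, point process for every choice of the transition
matrices, and we solve the same problem for the Schur process. The proofs of
necessity rest on a description of Pfaffian processes on five points in terms of
K3 surfaces. In particular, we prove that these processes form a hypersurface of
degree 1146, as predicted by Borodin and Rains.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines the boundary conditions under which the Eynard--Mehta
theorem, its Pfaffian analog, and their counterparts for the Schur process are
true.

The measures in question give to a sequence of finite sets $X_0,\dots,X_{k+1}$
of equal size the weight
\[
b(X_0,X_{k+1})\,\det V_0(X_0,X_1)\,\det V_1(X_1,X_2)\cdots\det V_k(X_k,X_{k+1}).
\]
If the boundary weight $b$ fixes both ends, the process is determinantal by the
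theorem of Eynard and Mehta \cite{EM}. If one end is fixed and the other carries
a Pfaffian, the process is Pfaffian by a theorem of Borodin and Rains
\cite[Theorem 1.9]{BR}. Further boundary conditions have since been solved for
the Schur process: a fixed final partition by Imamura and Sasamoto \cite{IS},
periodic ends by Borodin \cite{B}, and two free ends by Betea, Bouttier, Nejjar
and Vuleti\'c \cite{BBNV}. In the last two cases the structure appears only after
the number of particles has been randomized in a particular way. These results
give sufficient conditions, and we know of no earlier converse.

We let $b$ be arbitrary. It may couple the two ends, and it need not fix the
number of particles. Form the polynomial
\[
\tau(Z)=\sum_{I,J}b(I,J)\det Z(I,J)
\]
in the entries of a matrix $Z$, and view its gradient $\nabla\tau$ as a matrix of
the same shape. Our main result, Theorem \ref{main}, says that \emph{the process
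is Pfaffian for all transition matrices if and only if $\nabla\tau$ has rank at
most two on the hypersurface $\tau=0$, and determinantal if and only if this rank
is at most one.} We list all such $b$ and give the correlation kernel. For any
other $b$, a marginal on five points already fails to be Pfaffian, or even a
limit of Pfaffian processes. In the setting of \cite{BR}, with $n$ particles and
one fixed end, the failure occurs on a single level with $n+3$ sites, and this
number is optimal (Theorem \ref{oneend}).

The Schur process of Okounkov and Reshetikhin \cite{OR} and the Pfaffian Schur
process of \cite{BR} differ in the weight $b(\la)$ given to the first partition.
We show that such a process is Pfaffian exactly when $b$ obeys a Pfaffian version
of the Giambelli formula, and we compute the kernel for every such $b$
(Theorems \ref{schur} and \ref{kernel}).

To prove that a process is \emph{not} Pfaffian one needs an obstruction. There is
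none on four points. On five points the Pfaffian processes are dense in a
hypersurface $P_5\subset\PP^{31}$. Borodin and Rains \cite[\S4]{BR} predicted
from experiments over finite fields that its degree is 1146, and they left open
the problem of describing it. We settle both questions in Theorem \ref{five}. A
general process on five points defines a K3 surface in $(\PP^1)^4$, and $P_5$ is
the closure of the locus where this surface has a fifth elliptic pencil, of degree
two over each factor. For the determinantal variety, which is better understood,
see \cite{LS,AV}.

The sufficiency statements below are forms of Wick's theorem, and their proofs
follow \cite{BR,OR,BBNV}; see also \cite{OST} for Pfaffian coefficients of Schur
expansions. The new points are the converses and the description of $P_5$. Rank
conditions on conormal vectors are familiar from the theory of Chow forms
\cite[Chapter 4]{GKZ}. We compute the degree by the method of Maulik and
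Pandharipande \cite{MP}, which Li and Zhang \cite{LZ} applied to special, and in
particular Pfaffian, cubic fourfolds. Curve counts on the threefold that occurs
in our computation were obtained by mirror symmetry in \cite{CDKM}. By
\cite{MP} they are tied to the numbers considered here, but we do not use them.

Sections 1 and 2 treat chains of determinants and the Schur process. They use two
families of non-Pfaffian processes, which are exhibited in Section 4 by means of
the description of $P_5$ in Section 3. The last two sections do not depend on the
theorems of the first two.

\section{Eynard--Mehta theorem with an arbitrary boundary weight}

Positivity plays no role here, so a point process on a finite set is a complex
function of total mass one on its subsets. It is \emph{determinantal} if its
correlation functions have the form $\rho(Y)=\det K_Y$, and \emph{Pfaffian} if
$\rho(Y)=\pf K_Y$ for a skew-symmetric matrix $K$ made of $2\times2$ blocks. Its
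generating polynomial is
\[
\mathbb E\prod_{y\in X}x_y=\sum_Y\rho(Y)\prod_{y\in Y}(x_y-1).
\]

Put $\mathbf J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. In the
space of multiaffine polynomials in $n$ variables, let $P_n$ and $D_n$ be the
closures of the sets of scalar multiples of
\[
\pf\bigl(K+\diag(x_1\mathbf J,\dots,x_n\mathbf J)\bigr)
\quad\text{and}\quad\det\bigl(K+\diag(x_1,\dots,x_n)\bigr),
\]
respectively. The same letters denote the corresponding irreducible projective
varieties. By \cite[Theorems 4.2 and 4.4]{BR}, they are invariant under
permutations of the variables and under $GL_2(\C)^n$, which acts by M\"obius
transformations of the variables; moreover, $P_4=\PP^{15}$ and $\dim P_5=30$. The
generating polynomial of a Pfaffian process on $n$ points lies in $P_n$. Taking
the coefficient of a variable maps $P_n$ to $P_{n-1}$, and by M\"obius invariance
so does giving that variable a numerical value. The same holds for $D_n$.

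Fix finite ordered sets $\mathfrak I$ and $\mathfrak J$, and a nonzero function
$b(I,J)$ of subsets $I\subset\mathfrak I$, $J\subset\mathfrak J$ with $|I|=|J|$.
Take finite ordered sets $\X^{(1)},\dots,\X^{(k)}$, called levels, put
$\X^{(0)}=\mathfrak I$ and $\X^{(k+1)}=\mathfrak J$, and let $V_i$ be an
$\X^{(i)}\times\X^{(i+1)}$ matrix. Give to subsets $X_i\subset\X^{(i)}$ of equal
size the weight
\begin{equation}\label{weight}
b(X_0,X_{k+1})\prod_{i=0}^k\det V_i(X_i,X_{i+1}).
\end{equation}
We study the configuration $X_1\cup\dots\cup X_k$. The two ends can be included
in it by taking $V_0$ and $V_k$ to be identity matrices. Let
$\tau(Z)=\sum b(I,J)\det Z(I,J)$, and let $x^{(i)}$ be the diagonal matrix of the
variables attached to $\X^{(i)}$. By the Cauchy--Binet formula, the unnormalized
generating polynomial is
\begin{equation}\label{gen}
\tau\bigl(V_0\,x^{(1)}V_1\,x^{(2)}\cdots x^{(k)}V_k\bigr).
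\end{equation}
The process is therefore defined when $\tau(V)\ne0$, where $V=V_0\cdots V_k$.

For a skew-symmetric matrix
$R=\left[\begin{smallmatrix}R_{11}&R_{12}\\R_{21}&R_{22}\end{smallmatrix}\right]$
indexed by $\mathfrak I\sqcup\mathfrak J$, set
\[
\tau_R(Z)=\sum_{n\ge0}\ \sum_{\substack{i_1<\dots<i_n\\ j_1<\dots<j_n}}
\pf R_{(i_1,j_1,\dots,i_n,j_n)}\,\det\bigl[Z(i_s,j_t)\bigr]_{s,t=1}^n .
\]
The expansion of the Pfaffian of a sum (see \cite{St}) gives
\begin{equation}\label{square}
\tau_R(Z)=\pm\pf\begin{bmatrix}R&1\\-1&-\widehat Z\end{bmatrix},\qquad
\tau_R(Z)^2=\det(1-R\widehat Z),\qquad
\widehat Z=\begin{bmatrix}0&Z\\-Z^t&0\end{bmatrix}.
\end{equation}
If $R_{11}$ and $R_{22}$ vanish, then $\tau_R(Z)=\det(1+R_{12}^tZ)$. Finally, put
$V_{[i,j)}=V_i\cdots V_{j-1}$ for $i<j$ and $V_{[i,j)}=0$ otherwise.

\begin{theorem}\label{main}
Let $r=\min(|\mathfrak I|,|\mathfrak J|)$. The following conditions on $b$ are
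equivalent.
\begin{enumerate}
\item[(a)] The process \eqref{weight} is Pfaffian for all $k$, all levels and all
matrices $V_i$ with $\tau(V)\ne0$.
\item[(b)] For $k=5$ and some choice of levels with at least $r+5$ sites each,
the generating polynomials of all five-point marginals lie in $P_5$, for all
$V_i$ with $\tau(V)\neq0$.
\item[(c)] $\rk\nabla\tau(Z)\le2$ whenever $\tau(Z)=0$.
\item[(d)] For some, and then for every, $Z_0$ with $\tau(Z_0)\neq0$ there is an
$R$ such that $\tau(Z_0+Z)=\tau(Z_0)\,\tau_R(Z)$.
\end{enumerate}
If they hold, take $R$ as in \textup{(d)} for $Z_0=V$, and put $A_i=V_{[0,i)}$,
$B_i=V_{[i,k+1)}$. Then the $(i,j)$-block of a correlation kernel is
\begin{equation}\label{K}
\begin{bmatrix}
A_i^tR_{11}A_j& A_i^tR_{12}B_j^t-V_{[j,i)}^t\\[2pt]
B_iR_{21}A_j+V_{[i,j)}& B_iR_{22}B_j^t
\end{bmatrix}.
\end{equation}
The same equivalences hold with ``determinantal'' in \textup{(a)}, four-point
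marginals and $D_4$ in \textup{(b)}, rank at most one in \textup{(c)}, and
$R_{11}=0$, $R_{22}=0$ in \textup{(d)}.
\end{theorem}

Call a linear combination of minors of a matrix \emph{admissible} if it satisfies
(c). We first find all admissible functions.

\begin{lemma}\label{adm}
A linear combination of minors $\tau$ with $\tau(0)=1$ is admissible if and only
if $\tau=\tau_R$ for some $R$. Its gradient has rank at most one on $\{\tau=0\}$
if and only if $\tau(Z)=\det(1+CZ)$ for some $C$.
\end{lemma}

\begin{proof}
At a singular matrix, the matrix of partial derivatives of the Pfaffian has rank
at most two, and that of the determinant has rank at most one. In view of
\eqref{square}, this proves both ``if'' statements.

If $\tau$ is admissible, then so is $\tau(Z_0+AZB)$, for matrices $A,B$ of any
compatible sizes. We claim that the same is true of
\[
\tau^C(Z)=\det(1-CZ)\,\tau\bigl(Z(1-CZ)^{-1}\bigr).
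\]
Indeed, $\tau$ is a combination of the maximal minors of
$\left[\begin{smallmatrix}1\\Z\end{smallmatrix}\right]$, and $\tau^C$ is the same
combination for $\left[\begin{smallmatrix}1-CZ\\Z\end{smallmatrix}\right]$. So
$\tau^C$ is a combination of minors of $Z$. At a zero of $\tau^C$ with $1-CZ$
invertible, the gradients of $\tau^C$ and of $\tau$ at the corresponding points
differ by invertible factors on the left and on the right. Such zeros are dense
in each component of $\{\tau^C=0\}$ not contained in $\{\det(1-CZ)=0\}$. At a
general point of any other component, $\nabla\tau^C$ is proportional to the
gradient of the squarefree polynomial $\det(1-CZ)$, which has rank one. This
proves the claim.

Now let $\tau$ be admissible, and let $\tr CZ$ be its linear part. Write
$\tau(Z)=\det(1+CZ)+T(Z)+O(Z^3)$, with $T$ a combination of $2\times2$ minors.
Then $\tau^C=1+T+O(Z^3)$.

\emph{Step 1: matrices of size $3\times3$.} Here
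$\tau^C=1+\tr(G\adj Z)+c\det Z$. After replacing $Z$ by $AZB$ with $A,B$
invertible, we may take $G=\diag(g_1,g_2,g_3)$. At $Z=\diag(y_1,y_2,y_3)$ the
function equals
\[
\phi=1+g_1y_2y_3+g_2y_1y_3+g_3y_1y_2+c\,y_1y_2y_3,
\]
and its gradient is $\diag(\partial_1\phi,\partial_2\phi,\partial_3\phi)$. The
irreducible factors of a multiaffine polynomial involve disjoint sets of
variables. Since $\phi$ has no linear terms, each of its factors involves at
least two variables, so $\phi$ is constant or irreducible. In the second case
$\phi$ divides $\partial_1\phi\,\partial_2\phi\,\partial_3\phi$ by admissibility.
In both cases some $\partial_i\phi$ is zero. Hence $c=0$ and $\rk G\le1$. In
particular, an admissible function of a $3\times3$ matrix which is nonzero at the
origin is determined by its terms of degree at most two.

\emph{Step 2: the quadratic part.} Regard the coefficients of $T$ as a
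multilinear form $F(u,v;u',v')$, alternating in $u,v\in\C^{\mathfrak I}$ and in
$u',v'\in\C^{\mathfrak J}$. Apply Step 1 to $\tau^C(AZB)$, where $A$ has columns
$v,u,\tilde u$ and $B$ has rows $v',u',\tilde u'$. It shows that for fixed $v,v'$
the form $F$ has rank at most one in $(u,u')$. So, if $F\ne0$, the mixed
derivatives of $\log F$ in $u$ and $u'$ vanish. By skew-symmetry, so do all mixed
derivatives in $(u,v)$ and $(u',v')$. Thus $F=a(u,v)\,a'(u',v')$ with alternating
forms $a,a'$. For $R_{11}=a$, $R_{22}=-a'$ and $R_{12}=C^t$, the functions $\tau$
and $\tau_R$ agree up to degree two.

\emph{Step 3: higher terms.} Suppose that the coefficients of some $n\times n$
minor in $\tau$ and $\tau_R$ differ, with $n\ge3$ minimal. Restrict both
functions to matrices supported on the rows and columns of that minor and equal
there to $\diag(Y,s_1,\dots,s_{n-3})$, with $Y$ of size $3\times3$. For small $s$
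we obtain two admissible functions of $Y$ which are nonzero at the origin. Their
terms of degree at most two involve only minors of size less than $n$, and so
they agree. By Step 1 the two functions coincide. The coefficient of
$s_1\cdots s_{n-3}\det Y$ gives a contradiction.

The rank one condition is preserved by the same operations. For $2\times2$
matrices we have $\tau^C=1+c\det Z$, and the condition forces $c=0$. Step 3, with
$Y$ of size $2\times2$, then gives $\tau=\det(1+CZ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{adm} gives (c)$\Leftrightarrow$(d), and (a)$\Rightarrow$(b) is clear.

(d)$\Rightarrow$(a). Let $t$ be the diagonal matrix with entries $x_y-1$. Form
the block row $A=[A_j]$, the block column $B=[B_i]$, and the nilpotent block
matrix $W=[V_{[i,j)}]$, where $1\le i,j\le k$. The argument of $\tau$ in
\eqref{gen} equals $V+ATB$ with $T=t(1-Wt)^{-1}$. So the generating polynomial is
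$\tau_R(ATB)$. Put
\[
R'=\begin{bmatrix}A^t&0\\0&B\end{bmatrix}R\begin{bmatrix}A&0\\0&B^t\end{bmatrix},
\qquad E=\begin{bmatrix}0&-W^t\\W&0\end{bmatrix}.
\]
Then $\widehat T=\widehat t\,(1-E\widehat t\,)^{-1}$ and
$\det(1-E\widehat t\,)=1$. By \eqref{square},
\[
\tau_R(ATB)^2=\det(1-R'\widehat T)=\det\bigl(1-(R'+E)\widehat t\,\bigr)
=\tau_{R'+E}(t)^2 .
\]
Both $\tau_R(ATB)$ and $\tau_{R'+E}(t)$ equal $1$ at $t=0$, so they coincide. As
$t$ is diagonal, this says that $\rho(Y)=\pf(R'+E)_Y$, which is \eqref{K}. If
$R_{11}$ and $R_{22}$ vanish, these Pfaffians are determinants.

(b)$\Rightarrow$(c). By continuity, every polynomial obtained from \eqref{gen} by
setting all but five variables equal to $1$ lies in $P_5$, for all matrices
$V_i$. Suppose that $\tau(Z_0)=0$ and that $N=\nabla\tau(Z_0)^t$ has rank at
least three. We shall imitate a single particle moving around a cycle.

Let $M$ be a general $5\times5$ matrix. There is a matrix $G$ of rank three with
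$G_{ji}=M_{ji}$ for $j\ge i$. To find it, complete rows $3,4,5$ arbitrarily, and
take rows $1,2$ to be suitable combinations of them. This is possible because the
block of $M$ in rows $3,4,5$ and columns $1,2,3$ is invertible. Choose matrices
$P,Q$ with $QNP=G$. Given $c\in\C$, choose $Z_1$ with $\tr NZ_1=c$.

On each level use two disjoint groups of $r$ and of five sites, with no
transitions between the groups or through the remaining sites. On the first
groups choose transitions with product $Z_0+\varepsilon Z_1$. On the second
groups take
\[
V_0=\varepsilon P,\qquad V_i=1+\sum_{j>i}M_{ij}E_{ij}\quad(1\le i\le4),\qquad
V_5=Q,
\]
where the $E_{ij}$ are matrix units. Attach the variable $x_i$ to the $i$th site
of the second group on level $i$, and set all other variables equal to $1$. Then
\eqref{gen} becomes $\tau\bigl(Z_0+\varepsilon(Z_1+PT(x)Q)\bigr)$, where
\[
T(x)_{ij}=\sum_{i=i_1<\dots<i_n=j}
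x_{i_1}M_{i_1i_2}x_{i_2}\cdots M_{i_{n-1}i_n}x_{i_n}.
\]
Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we find that $P_5$
contains
\begin{equation}\label{cyc}
c+\tr\bigl(T(x)G\bigr)=c+\sum_{n\ge1}\ \sum_{i_1<\dots<i_n}
M_{i_1i_2}\cdots M_{i_{n-1}i_n}M_{i_ni_1}\,x_{i_1}\cdots x_{i_n}.
\end{equation}
By continuity this holds for every $M$. Take $M_{i,i+1}=1$ and $M_{i,i+2}=0$,
with indices modulo $5$. Then \eqref{cyc} is
\begin{equation}\label{pent}
c+\sum_{i\in\Z/5}\bigl(M_{ii}\,x_i+M_{i+1,i}\,x_ix_{i+1}
+M_{i+2,i}\,x_ix_{i+1}x_{i+2}\bigr)+x_1x_2x_3x_4x_5,
\end{equation}
with sixteen arbitrary coefficients. This contradicts Proposition \ref{pentagon}.

In the determinantal case, suppose that $\rk N\ge2$. The lower triangular part of
a general $4\times4$ matrix has a completion of rank two, so the same
construction shows that $D_4$ contains \eqref{cyc} for every $4\times4$ matrix
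$M$. Taking $M_{i,i+1}=1$ and $M_{i,i+2}=0$ modulo $4$, we find in particular that
\[
f=1+(x_1+x_3)(1+x_2)+x_1x_2x_3x_4\in D_4 .
\]
By the Desnanot--Jacobi identity, for $f\in D_4$ the difference
$\partial_1f\,\partial_3f-f\,\partial_1\partial_3f$ is a product of two
multiaffine polynomials (cf.\ \cite{AV}); note that this is a closed condition.
For our $f$ the difference is $(1+x_2)^2-x_2x_4$, which is irreducible and not
multiaffine. This is a contradiction.
\end{proof}

\begin{example}
The theorems of \cite{EM} and \cite{BR} are the cases $\tau(Z)=\det Z$ and
$\tau(Z)=\pf(Z^t\epsilon Z)$, where $\epsilon$ is skew-symmetric.

Two Pfaffian ends, $b(I,J)=\pf a_I\pf a'_J$ for all even sizes, give
$\tau=\tau_R$ with $R_{12}=0$. Fixing the number of particles can destroy the
structure. For two particles and $a=a'=\diag(\mathbf J,\mathbf J)$, the point
$Z=\diag(1,1,1,-1)$ is a zero of $\tau$ at which the gradient has rank four.

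For periodic ends, let $\mathfrak I=\mathfrak J$ have $p\ge3$ elements, and let
$b(I,J)=c_{|I|}\delta_{IJ}$. At $Z=\diag(y)$ we have $\tau=\sum c_ne_n(y)$, and
the gradient is diagonal. So (c) forbids irreducible factors that involve three
or more of the $y_i$. By symmetry, every factor then involves only one of them,
and $c_n=\alpha^{p-n}\beta^n$. Thus the grand canonical weights, which underlie
the random shift in \cite{B}, are the only ones that give a Pfaffian structure.
\end{example}

Theorem \ref{main} tests $b$ on five levels, and we do not know the smallest
number that suffices in general. When one end is fixed, as in \cite{BR}, we can
give the exact threshold.

\begin{theorem}\label{oneend}
Let $\mathfrak J=\{1,\dots,n\}$, let $b(I,J)=0$ unless $J=\mathfrak J$, and
consider a single level with $m$ sites. If $m\ge n+3$, the process is Pfaffian for
all $V_0,V_1$ with $\tau(V)\ne0$ if and only if $\tau$ is admissible. If
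$m\le n+2$, the process is Pfaffian for every $b$.
\end{theorem}

\begin{proof}
Here $\tau(Z)=\alpha(z_1,\dots,z_n)$ is an alternating form in the columns of
$Z$. The $s$th column of $\nabla\tau$ is the linear form obtained by leaving the
$s$th argument free.

Let $m\le n+2$, and consider the function $\tau(V_0Z)$ of an $m\times n$ matrix.
At a zero of rank $n$, the columns of its gradient annihilate the span of the
columns of $Z$. So the gradient has rank at most $m-n\le2$. At a zero of smaller
rank we may assume that one column of $Z$ vanishes, and the gradient has rank at
most one. Hence Theorem \ref{main} applies to this function.

Let $m\ge n+3$. Suppose that the process is always Pfaffian, but that
$\tau(Z)=0$ at a point where, say, the first three columns of $\nabla\tau$ are
independent. Choose vectors $y_1,y_2,y_3$ dual to these columns. Pull back the
3-form $\alpha(\cdot,\cdot,\cdot,z_4,\dots,z_n)$ to $\C^6$ by $e_s\mapsto z_s$,
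$e_{s+3}\mapsto\varepsilon y_s$ for $s=1,2,3$, and divide by $\varepsilon$. As
$\varepsilon\to0$, the result tends to
\[
\alpha_0=e_4^*\wedge e_2^*\wedge e_3^*+e_1^*\wedge e_5^*\wedge e_3^*
+e_1^*\wedge e_2^*\wedge e_6^* .
\]
Let the first $n+3$ columns of $V_0$ be the images of any six vectors of $\C^6$,
followed by $z_4,\dots,z_n$. Let the first $n+3$ rows of $V_1$ form
$\diag(\Xi,1_{n-3})$, where $\Xi$ is any $6\times3$ matrix, with maximal minors
$\xi_S$. Make the other columns of $V_0$ and rows of $V_1$ zero. In the limit we
find that
\begin{equation}\label{had}
\sum_{|S|=3}\alpha'_S\,\xi_S\prod_{i\in S}x_i\in P_6
\end{equation}
for every $\alpha'$ in the closure of the $GL_6$-orbit of $\alpha_0$.

This closure is a quartic hypersurface $\{h=0\}\subset\C^{20}$, and it does not
contain $e_1^*\wedge e_2^*\wedge e_3^*+e_4^*\wedge e_5^*\wedge e_6^*$; see
\cite{D}. Hence the $SL_6$-invariant $h$ contains each monomial
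$p_S^2p_{S^c}^2$. The coefficient vectors in \eqref{had} form an irreducible set,
which contains the irreducible hypersurface $\{h(p_S/\xi_S)=0\}$ for every general
$\Xi$. These hypersurfaces are not all equal, because
$\xi_{123}\xi_{456}/(\xi_{124}\xi_{356})$ is not constant. So the set is dense,
and $P_6$ contains every homogeneous multiaffine cubic. Setting $x_6=1$, we
contradict Proposition \ref{binodal}.
\end{proof}

\section{Schur process with an arbitrary boundary weight}

We follow \cite{M} for symmetric functions and \cite{BR} for the Schur process.
Let $b$ be a complex function on partitions with $b(\varnothing)=1$. To a
sequence
$\mu^{(0)}\subset\la^{(1)}\supset\mu^{(1)}\subset\dots\supset\mu^{(T-1)}
\subset\la^{(T)}$ we give the weight
\begin{equation}\label{schurweight}
b(\mu^{(0)})\,s_{\la^{(1)}/\mu^{(0)}}(\rho_0^+)\,s_{\la^{(1)}/\mu^{(1)}}(\rho_1^-)\,
s_{\la^{(2)}/\mu^{(1)}}(\rho_1^+)\cdots
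s_{\la^{(T)}/\mu^{(T-1)}}(\rho_{T-1}^+)\,s_{\la^{(T)}}(\rho_T^-)
\end{equation}
and the configuration $\{(i,\la^{(i)}_s-s):1\le i\le T,\ s\ge1\}$. The
specializations $\rho_i^\pm$ are independent and formal. Correlation functions
and kernels take values in the ring of formal series in the $h_k(\rho_i^\pm)$.
The Schur process corresponds to $b=\delta_\varnothing$. The Pfaffian Schur
process corresponds to the indicator of the partitions with even columns.

Write $\la=(p_1,\dots,p_d\,|\,q_1,\dots,q_d)$ in Frobenius notation, and put
$\bar q=-q-1$.

\begin{theorem}\label{schur}
The process \eqref{schurweight} is Pfaffian for every $T$ if and only if there is
a skew-symmetric $\Z\times\Z$ matrix $R$ such that
\begin{equation}\label{giam}
b(\la)=\pf R_{(p_1,\bar q_1,\dots,p_d,\bar q_d)}\qquad\text{for all }\la.
\end{equation}
It is determinantal for every $T$ if and only if
$b(\la)=\det[\,b(p_s|q_t)\,]_{s,t=1}^d$ for all $\la$.
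\end{theorem}

\begin{proof}[Proof of necessity]
The polynomial equations of $P_5$ hold for Pfaffian processes over any field
containing $\C$. Fix $M\ge5$ and $M'>M$, and consider the generating polynomial
of the sites $(i,u)$ with $-M'\le u<M'$. Set the variables with $u\ge M$ equal to
zero, take the coefficient of all variables with $u<-M$, and let $M'\to\infty$.
The limit exists degree by degree. It is the generating polynomial of the
sequences in which every $\la^{(i)}$ fits in the $M\times M$ square. If all but
five of its variables are given complex values, it satisfies the equations of
$P_5$. Its coefficients are polynomials in the $h_k(\rho_i^\pm)$, so we may give
these arbitrary complex values as well.

Take $\rho_0^+$ and $\rho_T^-$ trivial. By the Jacobi--Trudi and Cauchy--Binet
formulas, the polynomial becomes
\[
\tau_M\bigl(x^{(1)}W_1x^{(2)}\cdots W_{T-1}x^{(T)}\Pi\bigr),\qquad
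\tau_M(Z)=\sum_{\la\subset(M^M)}b(\la)\det\bigl[Z(\la_s-s,t)\bigr]_{s,t=1}^M .
\]
Here rows are indexed by $-M\le u<M$, $\Pi(u,t)=\delta_{u,-t}$, and $W_i$ is the
product of a lower and an upper unitriangular Toeplitz matrix of size $2M$, both
arbitrary. These Toeplitz matrices and the invertible diagonal matrices form
three connected groups. Together they generate $GL_{2M}$, because their Lie
algebras generate $\mathfrak{gl}_{2M}$.

Since $T$ is arbitrary, we can realize any six invertible matrices before,
between and after five chosen levels. By continuity, $\tau_M$ satisfies condition
(b) of Theorem \ref{main}, with $r=M$ and levels of $2M\ge r+5$ sites. So
$\tau_M$ is admissible.

Now put $Z(u,t)=\delta_{u,-t}$ for $u<0$ and $Z(p,q+1)=(-1)^qY(p,\bar q)$ for
$p\ge0$. Then $\det[Z(\la_s-s,t)]=\det[Y(p_s,\bar q_t)]$. Applied to this
function of $Y$, Lemma \ref{adm} gives \eqref{giam} for $\la\subset(M^M)$, with a
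matrix $R$ that may depend on $M$.

The entries $R(p,\bar q)$ and the products $R(p,p')R(\bar q,\bar q')$ are
determined by the values of $b$ with $d\le2$, so they do not depend on $M$. The
products form an infinite array, indexed by $(p,p')$ and $(q,q')$, whose finite
truncations have rank at most one. Hence the whole array factors, and this gives
a single matrix $R$. It works for all $M$, since each term of \eqref{giam}
contains equally many factors $R(p,p')$ and $R(\bar q,\bar q')$. The
determinantal case follows in the same way from the rank one statements.
\end{proof}

For sufficiency we compute the kernel with free fermions, as in \cite{OR,BBNV}.
Let $\psi_u$ and $\psi_u^*$ create and annihilate a particle at $u\in\Z$, and let
$|0\rangle$ be the state in which exactly the negative sites are filled. Put
$\chi_p=\psi_p$ and $\chi_{\bar q}=(-1)^q\psi^*_{\bar q}$ for $p,q\ge0$, so that
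$|\la\rangle=\chi_{p_1}\chi_{\bar q_1}\cdots\chi_{p_d}\chi_{\bar q_d}|0\rangle$.
Given $R$, define a covector by
\[
\langle R|\chi_{u_1}\cdots\chi_{u_{2n}}|0\rangle=\pf[R(u_s,u_t)]_{s,t=1}^{2n}.
\]
It is the image of $\langle0|$ under the exponential of a quadratic expression in
the fermions, and \eqref{giam} says that $b(\la)=\langle R|\la\rangle$.

Let $\Gamma_\pm(\rho)$ be the usual vertex operators, with
$\langle\la|\Gamma_-(\rho)|\mu\rangle=\langle\mu|\Gamma_+(\rho)|\la\rangle
=s_{\la/\mu}(\rho)$. Define three series of symmetric functions by
\[
B_c(\rho)=\langle R|\Gamma_-(\rho)|c\rangle\quad(c=0,\pm2),\qquad
|2\rangle=\psi_1\psi_0|0\rangle,\quad|{-2}\rangle=\psi^*_{-2}\psi^*_{-1}|0\rangle .
\]
In particular $B_0=\sum b(\la)s_\la$. Write $\rho\pm[z]$ for the specialization
with power sums $p_k(\rho)\pm z^k$, and $H(\rho;z)=\sum h_k(\rho)z^k$. An interval
in the subscript of $\rho^\pm$ denotes the union of the corresponding
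specializations.

\begin{theorem}\label{kernel}
Assume \eqref{giam}, and put $\rho=\rho^-_{[1,T]}$ and
$F_i(z)=H(\rho^+_{[0,i)};z)/H(\rho^-_{[i,T]};z^{-1})$. The process
\eqref{schurweight} is Pfaffian, with kernel
\begin{align*}
K_{11}(i,u;j,v)&=[z^uw^v]\ (z-w)\,F_i(z)F_j(w)\,\frac{B_2(\rho+[z]+[w])}{B_0(\rho)},\\
K_{12}(i,u;j,v)&=[z^uw^{-v}]\ \frac{w}{z-w}\,\frac{F_i(z)}{F_j(w)}\,
\frac{B_0(\rho+[z]-[w])}{B_0(\rho)},\\
K_{22}(i,u;j,v)&=[z^{-u}w^{-v}]\ \frac{zw(z-w)}{F_i(z)F_j(w)}\,
\frac{B_{-2}(\rho-[z]-[w])}{B_0(\rho)},
\end{align*}
and $K_{21}(i,u;j,v)=-K_{12}(j,v;i,u)$. Brackets denote coefficients, and
$w/(z-w)$ is expanded for $|w|<|z|$ if $i\le j$ and for $|z|<|w|$ if $i>j$.
\end{theorem}

\begin{proof}
The total weight is
$\langle R|\Gamma_+(\rho_0^+)\Gamma_-(\rho_1^-)\Gamma_+(\rho_1^+)\cdots
\Gamma_-(\rho_T^-)|0\rangle$. The condition that $(i,u)$ be occupied is imposed by
inserting $\psi_u\psi_u^*$ just before $\Gamma_-(\rho_i^-)$. The fields
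$\psi(z)=\sum\psi_uz^u$ and $\psi^*(w)=\sum\psi_u^*w^{-u}$ satisfy
\[
\Gamma_\pm(\sigma)\psi(z)=H(\sigma;z^{\pm1})\psi(z)\Gamma_\pm(\sigma),\qquad
\Gamma_\pm(\sigma)\psi^*(w)=H(\sigma;w^{\pm1})^{-1}\psi^*(w)\Gamma_\pm(\sigma).
\]
Move every $\Gamma_+$ to the right, where it fixes $|0\rangle$, and every
$\Gamma_-$ to the left. The scalars that arise from exchanging $\Gamma_+$ and
$\Gamma_-$ cancel against the normalization. A correlation function becomes
\[
B_0(\rho)^{-1}\langle R|\Gamma_-(\rho)\,\Psi_{i_1,u_1}\Psi^*_{i_1,u_1}\cdots
\Psi_{i_n,u_n}\Psi^*_{i_n,u_n}|0\rangle,\qquad i_1\le\dots\le i_n,
\]
where $\Psi_{i,u}=[z^u]F_i(z)\psi(z)$ and
$\Psi^*_{i,u}=[w^{-u}]F_i(w)^{-1}\psi^*(w)$.

We use the generalized Wick theorem (see \cite{AZ}). If $g$ is a product of
exponentials of quadratic expressions and the $\phi_s$ are linear in the
fermions, then $\langle0|g\phi_1\cdots\phi_{2n}|0\rangle/\langle0|g|0\rangle$ is
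the Pfaffian of the corresponding two-point values. It applies here because only
finitely many sites matter in each degree. The two-point values follow from the
standard identities
\begin{gather*}
\psi(z)\psi(w)|0\rangle=(z-w)\Gamma_-([z]+[w])|2\rangle,\qquad
\psi^*(z)\psi^*(w)|0\rangle=zw(z-w)\Gamma_-(-[z]-[w])|{-2}\rangle,\\
\psi(z)\psi^*(w)|0\rangle=\frac w{z-w}\,\Gamma_-([z]-[w])|0\rangle\qquad(|w|<|z|),
\end{gather*}
together with the fact that $-\psi^*(w)\psi(z)|0\rangle$ is the last expression
expanded for $|z|<|w|$.
\end{proof}

If $b(\la)=\det[b(p_s|q_t)]$, we may take $R(p,p')=R(\bar q,\bar q')=0$. Then
$B_{\pm2}=0$ and the process is determinantal. This completes the proof of
Theorem \ref{schur}.

\section{Pfaffian processes on five points}

View a multiaffine polynomial $f=f_0+x_5f_1$ in five variables as a form of
multidegree $(1,1,1,1,1)$, and put
\[
X_f=\{f=0\}\subset(\PP^1)^5,\qquad S_f=\{f_0=f_1=0\}\subset(\PP^1)^4 .
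\]
Call $f$ \emph{smooth} if $X_f$ is smooth, and \emph{nodal} if $X_f$ has at worst
ordinary double points.

If $df_0=df_1=0$ at a point of $S_f$, then $X_f$ is singular along a line. At any
other point of $S_f$ we may assume that $u=f_1$ is a local coordinate. Then $S_f$
and $X_f$ have local equations $u=g(y)=0$ and $g(y)+uu'=0$. So for nodal $f$ the
surface $S_f$ has as many nodes as $X_f$, and no other singularities. By
adjunction, its minimal resolution $\tilde S_f$ is a K3 surface. We refer to
\cite{H} for basic facts on these surfaces. By the Koszul complex, the forms of
degree $(1,1,1,1)$ that vanish on $S_f$ are spanned by $f_0$ and $f_1$.

The four projections to $\PP^1$ have connected fibers of genus one. Their classes
satisfy $h_i^2=0$ and $h_ih_j=2$ for $i\ne j$. They span a lattice $\Lambda$ of
signature $(1,3)$ and discriminant $48$. It is primitive in $\Pic\tilde S_f$, by
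the Lefschetz theorem and, when there are nodes, simultaneous resolution
\cite{At}. For $v\in\Pic\tilde S_f$ put $d_i=vh_i$, $d(v)=(d_1,\dots,d_4)$, and
\begin{equation}\label{n}
n(v)=\frac1{12}\Bigl(\sum d_i\Bigr)^2-\frac14\sum d_i^2-\frac{v^2}2\ \in\ \frac16\Z .
\end{equation}
This is $-\frac12$ times the square of the projection of $v$ to $\Lambda^\perp$,
so it is a positive definite form on $\Pic\tilde S_f/\Lambda$. Let $\gamma(v)$ be
the class of $d(v)$ in $\Lambda^*/\Lambda\cong(\Z/2)^4\oplus\Z/3$. It is given by
the $d_i$ modulo $2$ and $\sum d_i$ modulo $3$.

A \emph{Pfaffian class} is a class $\beta\in\Pic\tilde S_f$ with
\[
\beta^2=0,\qquad d(\beta)=(2,2,2,2).
\]
It has $n(\beta)=4/3$, and $\gamma_0=\gamma(\beta)$ has order three. Conversely,
a class $v$ with $n(v)=4/3$ and $\gamma(v)=\gamma_0$ is congruent modulo
$\Lambda$ to a unique Pfaffian class.

\begin{theorem}\label{five}
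The hypersurface $P_5\subset\PP^{31}$ has degree $1146$. A smooth $f$ belongs to
$P_5$ if and only if $S_f$ has a Pfaffian class. If a nodal $f$ belongs to $P_5$,
then $\tilde S_f$ has a Pfaffian class.
\end{theorem}

We begin with two lemmas. Let $\mathcal U\subset\PP^{31}$ be the set of smooth
$f$.

\begin{lemma}\label{moduli}
\textup{(i)} The local period maps from $\mathcal U$ to the $16$-dimensional
period domain of $\Lambda$-polarized K3 surfaces are submersions.

\textup{(ii)} The nodal $f$ for which $\tilde S_f$ has Picard number at least
$\varrho$ lie in a countable union of subvarieties of dimension at most
$35-\varrho$.
\end{lemma}

\begin{proof}
(i) All sections of the normal bundle of $S=S_f$ come from varying $f_0$ and
$f_1$. So the cokernel of the Kodaira--Spencer map embeds in
$\bigoplus_iH^1(S,\mathcal O(2h_i))$. Each summand has dimension one, since
$h^0=3$, $h^2=0$ and $\chi=2$. The image therefore has dimension at least $20-4$,
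and the local Torelli theorem gives the claim.

(ii) Projective K3 surfaces of Picard number at least $\varrho$ form countably
many families of dimension at most $20-\varrho$. Each surface carries countably
many quadruples $(h_i)$. The surface and the quadruple determine $f$ up to the
$15$-dimensional group $PGL_2^5$.
\end{proof}

\begin{lemma}\label{third}
If $f$ is smooth, no class $v\in\Pic S_f$ has $n(v)=1/3$.
\end{lemma}

\begin{proof}
By \eqref{n}, we have $n(v)\equiv1/3$ modulo $\Z$ exactly when $\sum d_i$ is
prime to $3$ and the number of odd $d_i$ is $0$, $3$ or $4$. Up to sign,
translation by $\Lambda$, and the order of the $d_i$, we may thus take $d(v)$ to
be $(2,0,0,0)$, $(1,1,-1,0)$ or $(1,-1,-1,-1)$. In each case $n(v)=1/3$ means
$v^2=-2$, so $v$ or $-v$ is effective. The last two cases are impossible because
the $h_i$ are nef. In the first, $v$ is the sum of two lines parallel to the
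first axis. These are disjoint or equal, so $v^2$ is $-4$ or $-8$.
\end{proof}

The next statement produces a Pfaffian from a Pfaffian class.

\begin{proposition}\label{construct}
Let $f$ be smooth, and suppose that $S=S_f$ has Picard number five and a Pfaffian
class $\beta$. Then $\beta$ is unique, and $f\in P_5$.
\end{proposition}

\begin{proof}
Write $\beta\equiv kv$ with $k>0$, where $v$ generates $\Pic S/\Lambda\cong\Z$.
Then $8/k^2=6n(v)$ is an integer, and Lemma \ref{third} excludes $k=2$. So
$\Pic S=\Lambda\oplus\Z\beta$. The class $\beta$ is unique because
$\gamma_0\ne-\gamma_0$. All squares in $\Pic S$ are divisible by four, so $S$ has
no $(-2)$-curves. Hence $\beta$, like every primitive isotropic class of positive
degree, defines a base point free elliptic pencil.

Put $N=h_1+h_2+h_3+h_4-\beta$ and $h_i'=N-h_i$. Then $N^2=8$, $Nh_i=4$ and
$N\beta=8$. Each $h_i'$ is primitive and isotropic of positive degree, so it too
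defines an elliptic pencil. The class $N$ is ample and primitive, and all its
intersection numbers are divisible by four. In particular, no elliptic curve has
$N$-degree at most three. By Saint-Donat's theorems \cite{SD}, such a class embeds
$S$ in $\PP^5$ as a complete intersection of three quadrics.

Let $L=H^0(S,N)^*\cong\C^6$. The products
$H^0(h_i)\otimes H^0(h_i')\to H^0(N)$ give linear maps
$\pi_i\colon L\to\C^2\otimes\C^2$. If $u\in L$ represents a point $s\in S$, then
$\pi_i(u)=a_i(s)\otimes a_i'(s)\ne0$, where $a_i(s)$ and $a_i'(s)$ represent the
images of $s$ under the two pencils. So the four quadrics
$q_i(u)=\det\pi_i(u)$ vanish on $S$, and they satisfy a nontrivial relation
$\sum c_iq_i=0$.

We claim that in any such relation all $c_i$ are nonzero. The first two
projections make $S$ a double cover of $\PP^1\times\PP^1$, which is finite because
$h_1+h_2$ is ample. Let $u,\tilde u$ represent the points $s,\tilde s$ of a
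general fiber. The polarization of $q_i$ at $(u,\tilde u)$ is a nonzero constant
times
\[
\det\bigl(a_i(s),a_i(\tilde s)\bigr)\,\det\bigl(a_i'(s),a_i'(\tilde s)\bigr).
\]
This vanishes for $i=1,2$. If it vanished for $i=3$ or $4$, then $h_i$ or $h_i'$
would be invariant under the covering involution. That class would lie in
$\Q h_1+\Q h_2$, which it does not. Thus $c_3=0$ if and only if $c_4=0$, and the
claim follows by symmetry.

Rescale the $\pi_i$ so that $\sum q_i=0$. By the claim, any three of the $q_i$
are independent, so they cut out $S$ in $\PP^5$. It follows that a point
$x\in(\PP^1)^4$ lies on $S$ if and only if there is a nonzero $u\in L$ with
$\pi_i(u)\in x_i\otimes\C^2$ for all $i$. Indeed, such a $u$ annihilates every
$q_i$, so it represents a point of $S$, and that point has coordinates $x_i$.

By M\"obius invariance we may assume that $(\infty,\infty,\infty,\infty)\notin S$.
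Write $\pi_i(u)=(y_i,z_i)$ with $y_i,z_i\in\C^2$, so that
$\pi_i(u)\in x_i\otimes\C^2$ means $z_i=x_iy_i$, or $y_i=0$ if $x_i=\infty$. The
map $u\mapsto y\in\C^8$ is then injective. Its image is $\ker C^t$ for an
$8\times2$ matrix $C$ of rank two. The relation $\sum q_i=0$ reads
$\sum y_i^t\mathbf Jz_i=0$. Hence there is a skew-symmetric $8\times8$ matrix
$K_0$ with $(\mathbf Jz_i)_{i=1}^4=-K_0y$ on $L$. Put
$M(x)=K_0+\diag(x_1\mathbf J,\dots,x_4\mathbf J)$. We have shown that
$x\in\C^4$ lies on $S$ if and only if
\begin{equation}\label{ker}
M(x)y=0,\qquad C^ty=0\qquad\text{for some }y\ne0 .
\end{equation}

Consider the element of $P_5$ given by
\[
g=g_0+x_5g_1=\pf\begin{bmatrix}M(x)&C\\-C^t&x_5\mathbf J\end{bmatrix},
\qquad g_1=\pf M(x).
\]
If \eqref{ker} holds, this matrix kills $(y,0)$ for every $x_5$, so
$g_0(x)=g_1(x)=0$. Conversely, suppose that $g_1(x)=0$ and that \eqref{ker}
fails. Then $\ker M(x)$ has dimension two, and $C^t$ maps it isomorphically onto
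$\C^2$. Let $(y,w)$ be in the kernel of the matrix at $x_5=0$. Pairing
$M(x)y+Cw=0$ with $\ker M(x)$ gives $w=0$, and then $y=0$. So $g_0(x)\ne0$.

Thus the common zero set of $g_0$ and $g_1$ in $\C^4$ is the nonempty surface
$S\cap\C^4$. These forms are therefore linearly independent, and they span the
same space as $f_0$ and $f_1$. So $f$ is obtained from $g$ by a M\"obius
transformation of $x_5$.
\end{proof}

Let $\mathcal N\subset\mathcal U$ be the set of $f$ for which $S_f$ has a
Pfaffian class. It is the preimage of a Noether--Lefschetz divisor under the
period map, so it is closed and algebraic. By Lemma \ref{moduli}(i), this preimage
is reduced of pure codimension one, unless it is empty.

\begin{proposition}\label{degree}
The closure of $\mathcal N$ in $\PP^{31}$ has degree $1146$.
\end{proposition}

\begin{proof}
Take a very general line in $\PP^{31}$. It is a Lefschetz pencil of hypersurfaces
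$X_f$. The number of its singular members is the degree of the hyperdeterminant
of format $2\times2\times2\times2\times2$, which is $128$ \cite[Chapter 14]{GKZ}.
By Lemma \ref{moduli}(ii), all the surfaces $\tilde S_f$ in the pencil have Picard
number at most five. The $S_f$ are the fibers of a smooth intersection of two
divisors of degree $(1,1,1,1,1)$ in $(\PP^1)^4\times\PP^1$. This threefold has
trivial canonical bundle, so the Hodge bundle of the pencil has degree two.

As in \cite{MP,KMPS}, pass to the double cover of the line branched at the $128$
points and take a small resolution. We obtain a complete family of
$\Lambda$-polarized K3 surfaces. For $n>0$ and $\gamma\in\Lambda^*/\Lambda$,
consider the divisor of periods for which there is a $v\in\Pic/\Lambda$ with
$n(v)=n$ and $\gamma(v)=\gamma$, counted once for each such $v$. Let
$N(n,\gamma)$ be half of its intersection number with the family. With
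$q=e^{2\pi it}$, put
\[
\Phi_\gamma(t)=-2\delta_{\gamma,0}+\sum_{n>0}N(n,\gamma)q^n,\qquad
\Phi_{-\gamma}=\Phi_\gamma .
\]
The constant term is minus the degree of the Hodge bundle. By the theorem of
Borcherds \cite[Theorem 4.5]{Bor} and Kudla--Millson \cite{KM} (see also
\cite{Mc,MP,KMPS}), these series form a holomorphic modular form of weight
$(22-4)/2=9$ for the Weil representation. Explicitly, the exponents in
$\Phi_\gamma$ are congruent to $(\gamma,\gamma)/2$ modulo $\Z$, and
\begin{equation}\label{weil}
\Phi_\gamma(-1/t)=\frac{i\,t^9}{\sqrt{48}}\sum_{\gamma'\in\Lambda^*/\Lambda}
e^{-2\pi i(\gamma,\gamma')}\,\Phi_{\gamma'}(t).
\end{equation}

We need three facts about the coefficients. First, $N(1,0)$ counts
$(-2)$-classes orthogonal to $\Lambda$. A smooth fiber has none. A nodal fiber has
the two classes $\pm e$, where $e$ is the exceptional curve, and on the double
cover each contributes once. So $N(1,0)=128$.

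Second, on a nodal fiber $\Pic/\Lambda$ has rank one and $n(e)=1$, so all values
of $n$ are rational squares. Together with Lemma \ref{third}, this gives
$N(1/3,\gamma)=0$ for every $\gamma$.

Third, for the same reason nodal fibers do not contribute to
$D=N(4/3,\gamma_0)$. The line meets $\mathcal N$ transversally, at points with a
unique Pfaffian class by Proposition \ref{construct}. So $D$ is the degree that
we want.

Let $\theta_0=1+6q+\cdots$ and $\theta_1=3q^{1/3}(1+q+\cdots)$ be the theta series
of the root lattice $A_2$ and of a nontrivial coset in its dual. They satisfy
\[
(\theta_0,\theta_1)(-1/t)=\frac{-it}{\sqrt3}\,
(\theta_0+2\theta_1,\ \theta_0-\theta_1)(t).
\]
For $\delta\in(\Z/2)^4\subset\Lambda^*/\Lambda$, define
\[
G_\delta=\frac{\theta_1\Phi_\delta-\theta_0\Phi_{\delta+\gamma_0}}{\eta^8},\qquad
\eta^8=q^{1/3}(1-8q+\cdots).
\]
Each $G_\delta$ is holomorphic and is a power series in $q^{1/2}$, and $G_0$ is a
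power series in $q$. Since $(\gamma_0,\gamma_0)\equiv2/3$ modulo $\Z$ and
$\eta^8(-1/t)=t^4\eta^8(t)$, formula \eqref{weil} gives
\[
G_0(-1/t)=-\frac{t^6}4\sum_\delta G_\delta(t).
\]
Thus $G_0$ is a modular form of weight six for $\Gamma_0(2)$. The space of such
forms is spanned by Eisenstein series, so $G_0=c_1E_6(t)+c_2E_6(2t)$ with
$E_6=1-504q-\cdots$.

By the three facts above, $G_\delta$ has no constant term for $\delta\ne0$, and
\[
G_0=\frac{3(1+q)(-2+128q)-Dq}{1-8q}+O(q^2)=-6+(330-D)q+O(q^2).
\]
The constant terms at the two cusps give $c_1+c_2=-6$ and $c_1+c_2/64=3/2$. Hence
$c_1=34/21$, and $330-D=-504c_1=-816$. Therefore $D=1146$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
By Proposition \ref{degree}, $\mathcal N$ is not empty. By Lemma
\ref{moduli}(ii), a very general point of each of its components has Picard number
five, and so it lies in $P_5$ by Proposition \ref{construct}. Since $P_5$ is an
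irreducible hypersurface, it equals the closure of $\mathcal N$. As $\mathcal N$
is closed in $\mathcal U$, the first two statements follow.

Let $f\in P_5$ be nodal. Choose a holomorphic disc in $P_5$ centered at $f$ whose
other points lie in $\mathcal N$. After a base change, the corresponding surfaces
have a simultaneous resolution \cite{At}, and we can identify their cohomology
lattices. These lattices are countable, so one and the same class $\beta$ is
Pfaffian on uncountably many fibers. The period is holomorphic, so $\beta$ is of
type $(1,1)$ on every fiber, including $\tilde S_f$.
\end{proof}

\section{Two families of non-Pfaffian processes}

It remains to prove the two statements used in Section 1. In both we compute the
Picard lattice up to finite index and find an arithmetic obstruction to a
Pfaffian class.

\begin{proposition}\label{pentagon}
A general polynomial of the form \eqref{pent} does not belong to $P_5$.
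\end{proposition}

\begin{proof}
In the variables $w_i=1/x_i$, and up to a scalar, we are considering a general
member of the linear system
\[
f=\sum_Ap_A\prod_{i\in A}w_i ,
\]
where $A$ runs over the $17$ subsets of the cycle $\Z/5$ with no isolated
element. These are the empty set, the arcs of length $2$, $3$ and $4$, and the
whole cycle. Since $P_5$ is closed, it suffices to treat a very general member.

\emph{Smoothness.} The monomial indexed by $A$ is nonzero at $w$ exactly when $A$
contains every $i$ with $w_i=\infty$ and no $i$ with $w_i=0$. So the base locus is
the union of the five surfaces
\[
Q_i=\{w_{i-1}=w_{i+1}=0,\ w_i=\infty\}\cong\PP^1\times\PP^1 .
\]
The three normal derivatives of $f$ along $Q_2$ are
\[
p_{12}+p_{512}w_5+p_{4512}w_4w_5,\qquad p_{23}+p_{234}w_4+p_{2345}w_4w_5,\qquad
p_\varnothing+p_{45}w_4w_5 .
\]
For general coefficients, the first two forms have two common zeros on $Q_2$.
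Both have finite nonzero coordinates, and the third form vanishes at neither. By
cyclic symmetry and Bertini's theorem, $f$ is smooth.

\emph{The Picard number.} A smooth $X_f$ contains only finitely many surfaces
obtained by fixing three coordinates. Indeed, after one of the two free variables
is eliminated, such a surface becomes a line on a smooth K3 surface, and these
lines are rigid. The identity component of the stabilizer of $\bigcup Q_i$ in
$PGL_2^5$ is a torus of dimension five. So the translates of our linear system
sweep out a variety of dimension $16+15-5=26$. By Lemma \ref{moduli}(ii), $S_f$
has Picard number at most nine.

\emph{The lattice.} The surface $S_f$ contains the following smooth rational
curves, listed with their degrees $d(R_j)$:
\[
\begin{array}{lll}
R_1:& w_3=0,\ w_4=\infty,\ p_{45}+p_{451}w_1+p_{4512}w_1w_2=0,&(1,1,0,0),\\
R_2:& w_1=0,\ w_2=\infty,\ w_3=0,&(0,0,0,1),\\
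R_3:& w_1=w_4=0,\ p_\varnothing+p_{23}w_2w_3=0,&(0,1,1,0),\\
R_4:& w_2=0,\ w_3=\infty,\ w_4=0,&(1,0,0,0),\\
R_5:& w_1=\infty,\ w_2=0,\ p_{51}+p_{451}w_4+p_{3451}w_3w_4=0,&(0,0,1,1).
\end{array}
\]
For $j=1,\dots,4$ the curves $R_j$ and $R_{j+1}$ meet transversally in one point.
All other pairs are disjoint. For $v=\sum(-1)^jk_jR_j$, formula \eqref{n} gives,
with indices modulo $5$,
\begin{equation}\label{form}
6n(v)=5\sum k_j^2+4\sum k_jk_{j+1}+\sum k_jk_{j+2}.
\end{equation}
The Gram matrix of $2n$ is thus $\frac16$ times the circulant with first row
$(10,4,1,1,4)$. Its determinant is $20\cdot45^2/6^5=125/24$. So $\Lambda$ and the
$R_j$ span a lattice of rank nine and discriminant $48\cdot125/24=250$. Its index
$m$ in $\Pic S_f$ satisfies $m^2\mid250$, and so $m$ is odd.

Suppose that $\beta$ is a Pfaffian class, and write
$m\beta\equiv\sum(-1)^jk_jR_j$ modulo $\Lambda$. The degrees of $\beta$ and of all
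elements of $\Lambda$ are even. By the table, $k_1+k_4$, $k_1+k_3$, $k_3+k_5$ and
$k_2+k_5$ are even, so all $k_j$ have the same parity.

If they are even, then $\beta$ is divisible by two modulo $\Lambda$, because $m$
is odd. Its half has $n=1/3$, contrary to Lemma \ref{third}. If they are odd, the
five odd numbers $k_jk_{j+2}$ have a square as their product. So an even number
of them are $-1$ modulo $4$, and their sum is $1$ modulo $4$. Then \eqref{form} is
$2$ modulo $4$, whereas $6n(m\beta)=8m^2$. Hence there is no Pfaffian class, and
Theorem \ref{five} applies.
\end{proof}

\begin{proposition}\label{binodal}
A general multiaffine polynomial in five variables whose monomials all have degree
two or three does not belong to $P_5$.
\end{proposition}

\begin{proof}
The base locus of this linear system consists of the points with at least four
coordinates equal to $0$, or at least four equal to $\infty$. Let $f$ be a very
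general member. On the line $x_2=\dots=x_5=0$, the derivative
$\partial_2f=p_{12}x_1$ vanishes only at $x_1=0$. At the origin the quadratic part
of $f$ is nondegenerate. By symmetry and Bertini's theorem, $X_f$ has exactly two
singular points, the nodes $(0,\dots,0)$ and $(\infty,\dots,\infty)$.

The stabilizer of this pair of points in $PGL_2^5$ has dimension five. So the
translates of the linear system sweep out a variety of dimension $19+15-5=29$. By
Lemma \ref{moduli}(ii), $\tilde S_f$ has Picard number at most six. Hence
$\Pic\tilde S_f\otimes\Q$ is spanned by $\Lambda$ and the two exceptional curves.
These are orthogonal to $\Lambda$ and to each other, so every value of $n$ is a
sum of two rational squares. The number $4/3$ is not such a sum, and
Theorem \ref{five} shows that $f\notin P_5$.
\end{proof}

\begin{remark}
Every process with exactly two particles on $m$ sites is Pfaffian, by
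\cite[Theorem 1.9]{BR}, and so is every process with exactly two holes. By
Proposition \ref{binodal}, a general process with three particles on six sites is
not even a limit of Pfaffian processes. We do not have a description of $P_n$
comparable to Theorem \ref{five} for $n\ge6$.
\end{remark}

\end{document}
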